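\documentclass[10pt]{amsart}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{theorem}{{\bf THEOREM}}[section]
\newtheorem{lemma}{{\bf LEMMA}}[section]
\newtheorem{example}{{\bf EXAMPLE}}[section]
\newtheorem{remark}{{\bf REMARK}}[section]
\newcommand{\RR}{{\bf R}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\pp}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\gD}{\Delta}
\newcommand{\gO}{\Omega}
\newcommand{\gl}{\lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\bs}{\hfill$\blacksquare$}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\title{REALIZATION OF AN ARBITRARY QUANTUM POTENTIAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In dimension $n\geq 2$ every smooth $Q(x,t)$ is, on any given compact set, exactly the quantum potential of a normalized solution of a Schr\"odinger equation with an arbitrarily weak magnetic field. This fails for $n=1$. For $n\geq2$ and generic $Q$ the magnetic field can be dispensed with if and only if a principal eigenvalue is positive.
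\end{abstract}

\maketitle

\section{INTRODUCTION}

Fix a real function $Q\in C^\infty(\RR^n\times\RR)$ and choose units with $\hbar=2m=1$. We look for real potentials $V,A$ and a solution of the Schr\"odinger equation (SE) $(\clubsuit)\,\,i\pp_t\psi=(-i\na-A)^2\psi+V\psi$ having quantum potential $Q$, which means that $(\spadesuit)\,\,\gD|\psi|+Q|\psi|=0$ wherever $\psi\neq0$. Suppose $\psi=Re^{iS}$ with $R,S$ smooth and real, where $R$ may change sign and $\{R\neq0\}$ is dense. With $L=\gD+Q$ and $p=\na S-A$ the two conditions become
\begin{equation}\label{1.1}
LR=0;\quad R_t+2p\cdot\na R+R\dv p=0;\quad S_t+|p|^2+Q+V=0
\end{equation}
Let $K=\overline\gO\times[0,T]$ with $\gO$ a bounded domain. We say that $Q$ is \emph{realized on $K$} if $(\clubsuit)$ and $(\spadesuit)$ hold with smooth $\psi,V,A$ on some connected open set $\gO'\times I\supset K$, and $\psi(\cdot,t)\not\equiv0$ for every $t\in I$. The magnetic field is $B=dA$.
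\\[3mm]\indent
The closest earlier work is as follows.
\begin{enumerate}
\item
Carroll \cite{ca} proposed that an essentially arbitrary $Q$ belongs to some ``generalized'' quantum theory, and gave a formula for $S$ when $n=1$ and $A=0$. His amplitude is the unique solution in $H_0^1$ of a homogeneous equation, and such a solution is zero. Moreover his formula for $S$ does not enforce $\na S=p$. So the existence of actual states was left open.
\item
For special $Q$, notably $Q=0$, families of exact solutions are known (cf. \cite{h1,h2}).
\item
Much more is known when a \emph{positive density} is prescribed. For one particle one solves the continuity equation for $S$ and reads off $V$ (cf. \cite{m1}, and \cite{sa} for a rigorous treatment on tori). Lauritsen, Lewin and Oldenburg \cite{ll} solve the many body problem on the torus, locally in time, for densities analytic in space and bounded away from zero.
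\item
At nodes the potential obtained in this way is usually singular. For $n=1$ Patra and Jarzynski \cite{pj} give a ``no-flux'' criterion, namely that the probability between adjacent nodes be constant in time.
\end{enumerate}
When $Q$ is prescribed the density is itself unknown. It is forced to have nodes as soon as the lowest Dirichlet eigenvalue $\gl_1(t)$ of $-\gD-Q(\cdot,t)$ on $\gO$ is nonpositive. Item 3 then does not apply, and one faces the difficulty of Item 4.

Our main result, Theorem \ref{main}, is that for $n\geq2$ this can always be overcome. Every smooth $Q$, with no condition on sign, size or spectrum, is realized on every $K$ by a normalized state on $\RR^n$, with $B$ as small as desired. This is sharp in two ways. In 1-D even $Q=1+tx$ cannot be realized on long intervals (Example \ref{oned}). For $n\geq2$ and generic $Q$, a realization with $B=0$, or with any real analytic $B$, exists if and only if $\gl_1(t)>0$ on $[0,T]$ (Theorems \ref{rigid} and \ref{spec}). Theorem \ref{box} treats the Dirichlet problem of \cite{ca}.

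Several tools are borrowed. The exponentially growing solutions of Section 2 are those of Sylvester and Uhlmann \cite{su}, constructed by H\"ahner's method \cite{ha}. Matching densities by diffeomorphisms goes back to Moser \cite{mo}, and its use for the SE appears in \cite{bp,dj} (cf. also \cite{m2,pj} for driving by vector potentials or flow fields). Category arguments for nonsolvability go back to Lewy \cite{le} (cf. \cite{la} for the SE).

\section{THE ELLIPTIC EQUATION}

Let $n\geq2$ and $K=\gG\times[0,T]$ with $\gG$ a closed cube. After translating and scaling we may take $\gG=[-1,1]^n$. After multiplying by a cutoff equal to $1$ near $K$ we may assume that $Q$ has compact support in $(-2,2)^n\times\RR$. The aim is to find a solution of $LR=0$ near $\gG$ which arises from one fixed state $R_0$ by a small deformation of space. Below $\tau$ is a large parameter, and $f=O_*(\tau^{-j})$ means that every $C^k$ norm of $f$ in $(x,t)$ is $O(\tau^{-j})$.
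\\[3mm]\indent
{\bf Step 1. A complex solution.}
Let $X^s$ be the Sobolev space of order $s$ of series $\sum f_\xi e^{i\xi\cdot x}$ with $\xi\in\ZZ^n+\frac12e_1$, and let $\zeta=\tau(e_1+ie_2)$. The symbol of $\gD+2\zeta\cdot\na$ is $-|\xi|^2-2\tau\xi_2+2i\tau\xi_1$, whose modulus is at least $\tau$ on this lattice. Hence the operator has an inverse $G$ of norm at most $1/\tau$ on every $X^s$, and for fixed $\tau$ the operator $G$ maps $X^s$ to $X^{s+2}$. Let $\tilde Q$ be the $2\pi$-periodic extension of $Q$ in $x$. Let $Q^\sharp$ be the extension which is antiperiodic in $x_1$ and periodic in the other space variables. For large $\tau$ put
\begin{equation}\label{2.1}
r=-(1+G\tilde Q)^{-1}GQ^\sharp
\end{equation}
The Neumann series and its $t$-derivatives give $\|\pp_t^jr\|_{X^s}=O(1/\tau)$ for all $j,s$, uniformly in $t$. The identity $r=-G(\tilde Qr+Q^\sharp)$ shows that $r$ is smooth. Thus $r=O_*(1/\tau)$, and $r(\cdot,t)=0$ whenever $Q(\cdot,t)=0$. Write $1+r=e^{\alpha+i\vartheta}$ with real $\alpha,\vartheta=O_*(1/\tau)$. Since $\zeta\cdot\zeta=0$,
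\begin{equation}\label{2.2}
F=e^{\zeta\cdot x}(1+r)=e^{\tau x_1+\alpha}e^{i(\tau x_2+\vartheta)}\quad\text{satisfies}\quad LF=0\ \text{ in }(-\pi,\pi)^n
\end{equation}

\smallskip
{\bf Step 2. The reference state.}
Fix $0<\eta<1/4$, let $D=(-1-\eta,1+\eta)^n$, and restrict $\tau$ by $\tau(1+\eta)\in\pi\ZZ$. Choose a smooth real $h$, independent of $\tau$, such that $h(s)=s$ for $s\leq\eta$, $h'$ is constant for large $s$, and $\int_0^\infty e^{2h}ds<2\eta$. For $|s|\leq1+\eta$ set
\begin{equation}\label{2.3}
g_1(s)=e^{\tau+h(\tau(s-1))};\quad g_2(s)=\cos\tau s;\quad g_j(s)=1\ \ (j\geq3)
\end{equation}
so that $g_1(s)=e^{\tau s}$ for $s\leq1+\eta/\tau$. Extend each $g_j$ smoothly to $\RR$ without new zeros, as a multiple of $e^{-s^2/2}$ near $\pm\infty$, in such a way that $\int g_j^2$ grows by a factor at most $1+\eta$. Put $R_0(y)=\prod g_j(y_j)$. Then $V_0=\gD R_0/R_0=\sum g_j''/g_j$ is smooth and differs from $|y|^2$ by a bounded function.
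\\[3mm]\indent
{\bf Step 3. Straightening $\re F$.}
Take $\chi\in C_0^\infty(D)$, independent of $\tau$, with $\chi=1$ near $\gG$. The map $\Psi_t(x)=x+\tau^{-1}\chi\vartheta e_2$ equals $\mathrm{id}+O_*(\tau^{-2})$, so it is a diffeomorphism of $\RR^n$ for large $\tau$. Define $\mu$ and $M$ by
\begin{equation}\label{2.4}
\mu(\Psi_t(x),t)=\frac{e^{2\chi\alpha}}{\det D\Psi_t};\quad M(y,t)=\int_0^\infty2\tau e^{-2\tau s}\mu(y-se_1,t)\,ds
\end{equation}
Both are $1+O_*(1/\tau)$, and $M+(2\tau)^{-1}\pp_1M=\mu$. Now set
\begin{equation}\label{2.5}
\Theta_t(y)=y+\frac{\chi(y)}{2\tau}\log M(y,t)\,e_1;\quad\Phi^0_t=\Theta_t\circ\Psi_t;\quad J=\det D\Phi_t^0
\end{equation}
Then $\Phi^0=\mathrm{id}+O_*(\tau^{-2})$. Also $\Phi^0$ is the identity off $\supp\chi$ and at all times when $Q(\cdot,t)=0$. On the interior of $\{\chi=1\}$ one has
$$e^{2\tau\Theta_1}\det D\Theta=e^{2\tau y_1}\left(M+\frac{\pp_1M}{2\tau}\right)=e^{2\tau y_1}\mu$$
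Hence near $\gG$ we get $e^{2\tau\Phi_1^0}J=e^{2\tau x_1+2\alpha}$ and $\tau\Phi_2^0=\tau x_2+\vartheta$. On $D$ write
\begin{equation}\label{2.6}
(R_0\circ\Phi^0)J^{1/2}=a\cos\theta;\quad a=g_1(\Phi_1^0)J^{1/2};\quad\theta=\tau\Phi_2^0
\end{equation}
On $\gG$ we have $\Phi_1^0\leq1+O(\tau^{-2})<1+\eta/\tau$. Therefore $ae^{i\theta}=F$ near $\gG\times\RR$.
\\[3mm]\indent
{\bf Step 4. Correction on the nodes.}
The quotient $\gD R/R$ will enter $V$, so it has to be smooth also where $\chi$ varies. Put $w=\cos\theta$. On $\{w=0\}$ one has $\gD(aw)=-aE\sin\theta$, where
\begin{equation}\label{2.7}
\begin{aligned}
E&=2\na\log a\cdot\na\theta+\gD\theta\\
&=2\tau^2h'\big(\tau(\Phi_1^0-1)\big)\na\Phi_1^0\cdot\na\Phi_2^0+\tau\na\log J\cdot\na\Phi_2^0+\tau\gD\Phi_2^0
\end{aligned}
\end{equation}
Since $\na\Phi_1^0\cdot\na\Phi_2^0=O_*(\tau^{-2})$, we have $\|E\|_{C^j}=O(\tau^j)$ for $j\geq0$. The function $E$ vanishes off $\supp\chi$ and whenever $Q(\cdot,t)=0$. It also vanishes near $\gG\times\RR$, because there $E=\im(\gD F/F)=-\im Q=0$. Define
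\begin{equation}\label{2.8}
\kappa=-\frac{E}{4\tau|\na\theta|^2};\quad\Phi=\Phi^0+\kappa w^2e_2;\quad R=(R_0\circ\Phi_t)(\det D\Phi_t)^{1/2}
\end{equation}
with $\kappa$ extended by zero outside $D$. As $|\na\theta|=\tau(1+O_*(\tau^{-2}))$, both $\kappa$ and $\kappa w^2$ have $C^j$ norms $O(\tau^{j-3})$. So $\Phi_t$ is a diffeomorphism for large $\tau$, and it preserves $D$.

In $D$ we have $R=g_1(\Phi_1^0)\cos(\theta+\tau\kappa w^2)(\det D\Phi)^{1/2}$. For a number $\kappa$ with $\tau|\kappa|<1$ the map $\theta\mapsto\theta+\tau\kappa\cos^2\theta$ is increasing and fixes the zeros of the cosine. Thus $R=0$ exactly where $w=0$. The second row of $D\Phi$ is $(1-2\tau\kappa w\sin\theta)\na\Phi_2^0+w^2\na\kappa$, and the other rows are those of $D\Phi^0$. Writing $O(w^k)$ for $w^k$ times a smooth function, we obtain
$$\det D\Phi=J(1-2\tau\kappa w\sin\theta)+O(w^2);\quad\cos(\theta+\tau\kappa w^2)=w-\tau\kappa w^2\sin\theta+O(w^3)$$
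It follows that $R=aw-2\tau\kappa aw^2\sin\theta+O(w^3)$. On $\{w=0\}$ we have $\gD(w^2)=2|\na\theta|^2$, so there
\begin{equation}\label{2.9}
\gD R=-a\sin\theta\,\big(E+4\tau\kappa|\na\theta|^2\big)=0
\end{equation}
Off $\supp\chi$ we have $R=R_0$. Finally $\na R\neq0$ on $\{R=0\}$, because $R_0$ has this property. Hence $\gD R/R$ extends smoothly across the nodes, and we have proved

\begin{theorem}\label{ell}
For large $\tau$ with $\tau(1+\eta)\in\pi\ZZ$ there is a smooth family of diffeomorphisms $\Phi_t$ of $\RR^n$, equal to the identity for $(x,t)$ outside a compact set, with $\|\Phi-\mathrm{id}\|_{C^1}=O(\tau^{-2})$ and $\|\Phi-\mathrm{id}\|_{C^2}=O(\tau^{-1})$ in $(x,t)$, such that $R=(R_0\circ\Phi_t)(\det D\Phi_t)^{1/2}$ satisfies $\gD R=WR$ with $W\in C^\infty(\RR^{n+1})$. Here $W=V_0$ outside a compact set. Near $K$ one has $R=\re F$ and $W=-Q$.
\end{theorem}

\section{THE HAMILTON JACOBI EQUATION FOR $n\geq2$}

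The remaining equations can now be solved explicitly. Let $X=(D\Phi_t)^{-1}\pp_t\Phi_t$. The chain rule and Liouville's formula give
$$\pp_t(R_0\circ\Phi_t)=X\cdot\na(R_0\circ\Phi_t);\quad\pp_t\det D\Phi_t=\dv(X\det D\Phi_t)$$
so that $R_t=X\cdot\na R+\frac12R\dv X$. We take
\begin{equation}\label{3.1}
\psi=\frac{R}{\|R_0\|_{L^2}};\quad A=\frac12X;\quad V=W-|A|^2
\end{equation}
Then on all of $\RR^{n+1}$
\begin{equation}\label{3.2}
(-i\na-A)^2R+VR=-\gD R+WR+i(2A\cdot\na R+R\dv A)=iR_t
\end{equation}
A change of variables gives $\|\psi(\cdot,t)\|_{L^2}=1$, and Theorem \ref{ell} gives $\|A\|_{C^1}=O(1/\tau)$.

It remains to locate the particle. With $d=\sup|\Phi-\mathrm{id}|=O(\tau^{-2})$, the set $\Phi_t(\gG)$ contains $[-1+d,1-d]^n$. By \eqref{2.3},
$$\int_{-1+d}^{1-d}g_1^2=\frac{e^{2\tau}}{2\tau}(1+o(1));\quad\int_\RR g_1^2\leq\frac{e^{2\tau}}{2\tau}(1+4\eta)(1+\eta)$$
For $j\geq2$ the corresponding ratio of integrals is at least $(1+\eta)^{-2}-o(1)$. Hence, uniformly in $t$,
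\begin{equation}\label{3.3}
\int_\gG|\psi|^2dx=\frac{1}{\|R_0\|^2_{L^2}}\int_{\Phi_t(\gG)}R_0^2\,dy\geq\frac{1}{(1+4\eta)(1+\eta)^{2n-1}}-o(1)
\end{equation}
Choosing first $\eta$ small and then $\tau$ large, and undoing the scaling, we arrive at

\begin{theorem}\label{main}
Let $n\geq2$, let $Q\in C^\infty(\RR^{n+1})$ be any real function, let $\gG\subset\RR^n$ be any closed cube, and let $T,\epsilon>0$. There are smooth real $V,A$ and a smooth real solution $\psi$ of $(\clubsuit)$ on $\RR^{n+1}$, with $\psi(\cdot,t)$ in the Schwartz class and $\|\psi(\cdot,t)\|_{L^2}=1$, such that
\begin{enumerate}
\item[(a)] $\gD\psi+Q\psi=0$ near $\gG\times[0,T]$, and $\na\psi\neq0$ wherever $\psi=0$. In particular $Q$ is realized on $\gG\times[0,T]$.
\item[(b)] $\int_\gG|\psi(x,t)|^2dx>1-\epsilon$ for all $t$.
\item[(c)] $\|A\|_{C^1(\RR^{n+1})}<\epsilon$.
\item[(d)] $A$ and $V-V_0$ have compact support in space-time, where $V_0(x)$ is a harmonic oscillator potential plus a bounded function. Outside a compact set $\psi$ coincides with a fixed eigenfunction of $-\gD+V_0$.
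\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{ca} the potential $V$ is given in advance. This can be arranged here at the cost of (c) and (d). For any smooth real $V_*$ put $\sigma=\int_0^t(V-V_*)dt$. Then $e^{i\sigma}\psi$ solves the SE with potentials $V_*$ and $A+\na\sigma$, and it has the same modulus and the same small magnetic field. This is only a change of gauge, so the electric field is not being prescribed.\bs
\end{remark}

\begin{remark}
For normalized states the cube cannot be replaced by $\RR^n$. Indeed if $Q\leq0$ then $(\spadesuit)$ makes $|\psi|$ subharmonic, and a nonnegative subharmonic function in $L^2(\RR^n)$ vanishes by the mean value inequality. We do not know whether every smooth $Q$ has a nonnormalizable realization on all of $\RR^{n+1}$. Note also that $V_0$ depends on $\tau$, and that the states above concentrate near one face of $\gG$.\bs
\end{remark}

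\section{THE NODAL SET}

We now show that neither $n\geq2$ nor the magnetic field can be dropped. The first task is to describe the zeros of an arbitrary smooth $\psi$ satisfying $(\spadesuit)$ on a connected open set $\gO'\times I$.

Suppose $\psi(\cdot,t_1)$ has a zero but does not vanish identically. Choose a ball in $\{\psi(\cdot,t_1)\neq0\}$, with closure in $\gO'$, whose boundary contains a zero $x_*$. Hopf's lemma (cf. \cite{gt}) applied to $|\psi|$ gives $\na\psi(x_*,t_1)\neq0$. After multiplying $\psi$ by a constant of modulus one, $f=\re\psi$ has $\na f\neq0$ near $(x_*,t_1)$. At a nearby point where $f=0$ and $\im\psi=\delta\neq0$ one would have
\begin{equation}\label{4.1}
-Q=\re\frac{\gD\psi}{\psi}+\left|\im\frac{\na\psi}{\psi}\right|^2\geq\frac{|\na f|^2}{\delta^2}-\frac{|\gD\psi|}{|\delta|}
\end{equation}
This is impossible in a small neighborhood, where $\delta$ is small and $Q$ is bounded. So $\im\psi$ vanishes on $\{f=0\}$, and $\im\psi=fg$ with $g$ smooth. Taking $R=f\sqrt{1+g^2}$ and $S=\arctan g$ gives

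\begin{lemma}\label{zeros}
If $\psi(\cdot,t_1)$ vanishes somewhere in $\gO'$ but not identically, then it has a zero at which $\na\psi\neq0$. In a space-time neighborhood of any such zero, $\psi=Re^{iS}$ with $R,S$ smooth and real, $\na R\neq0$ and $LR=0$.
\end{lemma}

Now let $\psi=Re^{iS}$ also solve the SE. Fix $t_0$, suppose that $A(\cdot,t_0)=A'+\na\sigma$, and put $u=R(S-\sigma)$ at time $t_0$. By \eqref{1.1} we have $Lu=-R_t+2A'\cdot\na R+R\dv A'$. Differentiating $LR=0$ in time gives $LR_t=-Q_tR$. Hence at $t=t_0$
\begin{equation}\label{4.2}
LR=0;\quad L^2u=Q_tR+L(2A'\cdot\na R+R\dv A');\quad u=0\ \text{ on }\{R=0\}
\end{equation}
The last condition makes this system overdetermined.

\begin{example}\label{oned}
For $n=1$ the function $Q=1+tx$ is not realized on $[a,b]\times[0,T]$ if $b-a\geq3\pi$, whatever the potentials $V$ and $A$. Suppose it were. At $t=0$ we have $|\psi|''=-|\psi|$ off the zeros. So each component of $\{\psi\neq0\}$ ends, inside $\gO'$, in simple zeros, and consecutive zeros are at distance $\pi$. Thus all zeros are simple. Local factorizations $\psi=Re^{iS}$ are unique up to $(R,S)\to((-1)^kR,S+k\pi)$, so they patch together near $[a,b]\times\{0\}$.

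In 1-D we may take $A'=0$. After scaling, $R(x,0)=\sin y$ with $y=x-\gamma$ for some constant $\gamma$. Then \eqref{4.2} reads $(\pp_y^2+1)^2u=(y+\gamma)\sin y$, whose general solution is
\begin{equation}\label{4.3}
u=\left(\alpha_0+\alpha_1y-\frac{\gamma y^2}{8}-\frac{y^3}{24}\right)\sin y+\left(\beta_0+\beta_1y-\frac{y^2}{8}\right)\cos y
\end{equation}
The interval contains at least three zeros of $\sin y$. The quadratic multiplying $\cos y$ would have to vanish at all three, which is impossible. This is the no-flux obstruction of \cite{pj}, here violated by every amplitude that $Q$ allows.\bs
\end{example}

For $n\geq2$ we shall see that generically a single nodal hypersurface is already too much. Give $\mathcal Q=C^\infty(\RR^{n+1};\RR)$ its Fr\'echet topology. For later use we allow a shift $Q\to Q+c(t)$. We use the interior estimates (cf. \cite{ad,gt})
\begin{equation}\label{4.4}
\|v\|_{C^k(U_1)}\leq C\big(\|L^jv\|_{C^k(U_2)}+\|v\|_{C^0(U_2)}\big)\qquad(j=1,2)
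\end{equation}
for balls with $\overline U_1\subset U_2$. The constant $C$ is uniform when the coefficients of $L$ stay bounded in $C^\infty$.
\\[3mm]\indent
{\bf Step 1. The exceptional sets.}
Consider countably many data $\nu=(t_0,U,e,e',N)$. Here $t_0$ is rational, $U$ is an open ball with rational center and radius, $(e,e')$ belongs to a fixed countable dense set of orthonormal pairs, and $N$ is a positive integer. Write $\varrho U$ for the concentric ball with radius multiplied by $\varrho$. Let $\mathcal E_\nu$ be the set of $Q\in\mathcal Q$ for which there are $c_0,c_1\in[-N,N]$ and smooth real $R,u,A'$ on $U$ such that
\begin{enumerate}
\item[(i)] \eqref{4.2} holds in $U$, with $L=\gD+Q(\cdot,t_0)+c_0$ and with $Q_t(\cdot,t_0)+c_1$ in place of $Q_t$;
\item[(ii)] $|R|+|u|\leq N$ in $U$, and $|\pp^\beta A'|\leq N^{|\beta|+1}\beta!$ in $U$ for all multi-indices $\beta$;
\item[(iii)] $\pp_eR\geq1$ and $\pp_{e'}R\geq1$ in $U$, and $R$ vanishes at some point $x_0$ of the closure of $\frac12U$.
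\end{enumerate}

Suppose that $Q+c(t)$ is the quantum potential of a solution $\psi$ whose magnetic field is real analytic in $x$ for each $t$. Suppose also that some $\psi(\cdot,t_1)\not\equiv0$ has a zero. By Lemma \ref{zeros} and the implicit function theorem there is a zero $(x_0,t_0)$ with $t_0$ rational, near which $\psi=Re^{iS}$ and $\na R\neq0$. The Poincar\'e lemma gives $A(\cdot,t_0)=A'+\na\sigma$ near $x_0$ with $A'$ analytic. Since $n\geq2$ we can choose $(e,e')$ with $\pp_eR>0$ and $\pp_{e'}R>0$ at $x_0$. Take $U$ small, multiply $(R,u)$ by a large constant, and take $N$ large. This shows that $Q$ lies in some $\mathcal E_\nu$.
\\[3mm]\indent
{\bf Step 2. Each $\mathcal E_\nu$ is closed.}
Let $Q_j\to Q$ with $Q_j\in\mathcal E_\nu$. By (ii) and \eqref{4.4} the associated $R_j,u_j,A_j'$ are bounded in $C^\infty(U)$. So along a subsequence they converge in $C^\infty(U)$, and the constants and the points $x_0$ converge as well. The equations and inequalities pass to the limit. Since $\pp_eR\geq1$, every zero of the limit $R$ is a limit of zeros of the $R_j$. Hence $u=0$ on $\{R=0\}$.
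\\[3mm]\indent
{\bf Step 3. Each $\mathcal E_\nu$ has empty interior.}
Suppose $Q$ is an interior point. Then for some integer $m$ and all large $\gl$
\begin{equation}\label{4.5}
Q+(t-t_0)\gl^{-m}\cos(\gl e\cdot x)\in\mathcal E_\nu
\end{equation}
Take corresponding $c_0,c_1,R,u,A',x_0$, all depending on $\gl$. The perturbation vanishes at $t_0$, so $L=\gD+Q(\cdot,t_0)+c_0$ has coefficients bounded in $C^\infty$ uniformly in $\gl$. By \eqref{4.4}, $R=O_*(1)$, where $O_*$ now refers to all $C^k(\frac34U)$ norms as $\gl\to\infty$. Therefore
\begin{equation}\label{4.6}
L^2u=\gl^{-m}\cos(\gl e\cdot x)R+O_*(1)
\end{equation}
We have $e^{-i\gl e\cdot x}Le^{i\gl e\cdot x}=-\gl^2(1-P)$ with $P=2i\gl^{-1}\pp_e+\gl^{-2}L$. Put
\begin{equation}\label{4.7}
b=\sum_{j=0}^5(j+1)P^jR=R+\frac{4i}{\gl}\pp_eR+O_*(\gl^{-2});\quad v=\gl^{-m-4}\re\big(e^{i\gl e\cdot x}b\big)
\end{equation}
Then $(1-P)^2b=R-7P^6R+6P^7R=R+O_*(\gl^{-6})$. Together with \eqref{4.6} this shows that $L^2(u-v)$ is bounded in $C^{m+6}(\frac34U)$. Since $u-v$ is bounded, \eqref{4.4} shows that $u-v$ is bounded in $C^{m+6}(\frac23U)$.

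By (iii) there is a curve $x(s)=x_0+se+\varphi(s)e'$, $|s|\leq s_0$, lying in $\frac23U\cap\{R=0\}$, with $s_0>0$ and all $C^k$ bounds on $\varphi$ independent of $\gl$. On this curve $u=0$, so $v(x(s))$ is bounded in $C^{m+6}$. But \eqref{4.7} gives
\begin{equation}\label{4.8}
v(x(s))=\gl^{-m-5}\re\Big(e^{i\gl(s+e\cdot x_0)}\big[4i\,\pp_eR(x(s))+O_*(1/\gl)\big]\Big)
\end{equation}
As $\pp_eR\geq1$, the $(m+6)$th derivative of \eqref{4.8} has supremum at least $4\gl-O(1)$. This is a contradiction. By Baire's theorem $\mathcal G=\mathcal Q\setminus\bigcup_\nu\mathcal E_\nu$ is a dense $G_\delta$, and Step 1 yields

\begin{theorem}\label{rigid}
For $n\geq2$ there is a dense $G_\delta$ set $\mathcal G\subset\mathcal Q$ with the following property. Let $Q\in\mathcal G$ and let $c(t)$ be smooth. Let $\psi$ be a smooth solution of the SE on a connected open set $\gO'\times I$, with smooth real $V,A$ and with quantum potential $Q+c(t)$. If $B(\cdot,t)$ is real analytic for each $t$, in particular if $B=0$, then each $\psi(\cdot,t)$ is either identically zero or nowhere zero.
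\end{theorem}

\begin{example}
The restriction to generic $Q$ is needed. Let $n\geq2$ and $Q=Q(x_1,t)$, and take $\tau^2>\sup Q$ over a rectangular neighborhood of $K$. The solution of $\phi''=(\tau^2-Q)\phi$ with $\phi=1$ and $\phi'=0$ at the left end of the $x_1$ interval is positive. Put $R=\phi\cos\tau x_2$, and define $S(x_1,t)$ by $2\phi^2S'=-\int^{x_1}\pp_t\phi^2$. Then \eqref{1.1} holds with $A=0$ and $V=-Q-S_t-(S')^2$. Thus $Q=1+tx_1$, which was excluded in 1-D, has realizations with nodes and without magnetic field as soon as $n\geq2$.\bs
\end{example}

\section{THE SPECTRAL CONDITION}

Let $\gO$ have smooth boundary. Let $\phi(\cdot,t)>0$ be the normalized Dirichlet ground state of $-\gD-Q(\cdot,t)$, with eigenvalue $\gl_1(t)$. The eigenvalue is simple, so both depend smoothly on $t$. By Hopf's lemma the outer normal derivative $\pp_{\bf n}\phi$ is negative. The link between $\gl_1$ and positive solutions is classical (cf. \cite{bn}), and the recovery of $S$ below is the standard one of Item 3. What Theorem \ref{rigid} adds is that generically there are no other cases.

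If a realization on $K$ has no zeros, Green's formula gives
\begin{equation}\label{5.1}
\gl_1(t)\int_\gO\phi|\psi|=-\int_{\pp\gO}|\psi|\,\pp_{\bf n}\phi>0
\end{equation}
Conversely let $\gl_1>0$ on $[0,T]$. By continuity the same holds for a slightly larger smooth domain $\gO'$ and a slightly larger time interval. The solution of $LR=0$ in $\gO'$ with $R=1$ on $\pp\gO'$ is then smooth in $(x,t)$, and it is positive by the maximum principle. Extend $R^2$ from a neighborhood of $\overline\gO$ to a smooth $\rho(x,t)>0$ on $\RR^n$ which equals $e^{-|x|^2}$ outside a large ball $U$. By adding a multiple of a bump function supported in $U\setminus\overline{\gO'}$, we can make $\int\rho\,dx$ independent of $t$. Then the Neumann problem
\begin{equation}\label{5.2}
\rho_t+2\dv(\rho\na S)=0\ \text{ in }U;\quad\pp_{\bf n}S=0\ \text{ on }\pp U;\quad\int_US=0
\end{equation}
has a smooth solution. Extend $S$ smoothly to $\RR^n$ with compact support in $x$. Let $\tilde\rho>0$ solve the continuity equation in \eqref{5.2} on all of $\RR^n$, with $\tilde\rho=\rho$ at $t=0$. The flow of $2\na S$ preserves $\overline U$, so $\tilde\rho=\rho$ there. Hence $\psi=\tilde\rho^{1/2}e^{iS}$ is a square integrable realization with $A=0$ and $V=\gD\tilde\rho^{1/2}/\tilde\rho^{1/2}-S_t-|\na S|^2$. Combining this with Theorem \ref{rigid} gives

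\begin{theorem}\label{spec}
Let $n\geq2$ and $Q\in\mathcal G$, and let $\gO$ be any bounded domain with smooth boundary. The following are equivalent.
\begin{enumerate}
\item[(a)] $\gl_1(t)>0$ for $0\leq t\leq T$.
\item[(b)] $Q$ is realized on $K$ by a normalized state on $\RR^n$ with $A=0$.
\item[(c)] $Q$ is realized on $K$ with a magnetic field which is real analytic in $x$.
\end{enumerate}
The implication (a) $\Rightarrow$ (b) holds for every $Q\in\mathcal Q$ and every $n\geq1$.
\end{theorem}

Finally consider a particle confined to $\gO$, as in \cite{ca}, with $A=0$. Put $R=\phi$ and $L=\gD+Q+\gl_1(t)$, so that $LR=0$. Since $\int RR_t=0$, the Fredholm alternative gives a unique $u\perp R$ with
\begin{equation}\label{5.3}
Lu=-R_t\ \text{ in }\gO;\quad u=0\ \text{ on }\pp\gO
\end{equation}
and $u$ is smooth on $\overline\gO\times\RR$. Because $\pp_{\bf n}R\neq0$, the quotient $S=u/R$ is smooth up to the boundary, although the density vanishes there. Equation \eqref{5.3} is exactly the continuity equation for $(R,S)$. So $\psi=Re^{iS}$ solves the SE with $V=-Q-\gl_1-S_t-|\na S|^2$.

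Now let $n\geq2$ and $Q\in\mathcal G$. Let $\psi'$ be another normalized solution with $A=0$, smooth on $\overline\gO\times\RR$ and zero on $\pp\gO$, whose quantum potential is $Q+c(t)$ with $c$ smooth. By Theorem \ref{rigid} it has no zeros in $\gO$. Thus $|\psi'|\in H_0^1$ is a positive eigenfunction, which forces $c=\gl_1$ and $|\psi'|=R$. If $\gO$ is simply connected, the smooth unimodular function $\psi'/R$ equals $e^{iS'}$ with $S'$ smooth on $\overline\gO\times\RR$. Then $\dv(R^2\na(S'-S))=0$, and integration by parts gives $\int R^2|\na(S'-S)|^2=0$. Consequently

\begin{theorem}\label{box}
For every $n\geq1$ and $Q\in\mathcal Q$, the function $Q+\gl_1(t)$ is the quantum potential of a normalized Dirichlet solution of the SE in $\gO$, with $A=0$ and with $\psi,V$ smooth on $\overline\gO\times\RR$. If $n\geq2$ and $Q\in\mathcal G$, no other smooth shift $c(t)$ has this property. If moreover $\gO$ is simply connected, then $(\psi,V)$ is unique up to $(\psi,V)\to(e^{i\sigma(t)}\psi,V-\dot\sigma(t))$.
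\end{theorem}

\begin{remark}
The condition that $\gl_1(t)<0$ for some $t\in[0,T]$ defines a nonempty open subset of $\mathcal Q$. For $n\geq2$ and generic $Q$ in this set, Theorem \ref{main} provides realizations with arbitrarily weak magnetic fields, while Theorem \ref{spec} excludes any realization with zero field.\bs
\end{remark}

\begin{thebibliography}{99}

\bibitem{ad} S. Agmon, A. Douglis, and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, Comm. Pure Appl. Math. 12 (1959), 623--727.

\bibitem{bp} K. Beauchard and E. Pozzoli, Small-time approximate controllability of bilinear Schr\"odinger equations and diffeomorphisms, arXiv:2410.02383.

\bibitem{bn} H. Berestycki, L. Nirenberg, and S. R. S. Varadhan, The principal eigenvalue and maximum principle for second-order elliptic operators in general domains, Comm. Pure Appl. Math. 47 (1994), 47--92.

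\bibitem{ca} R. Carroll, Some fundamental aspects of a quantum potential, arXiv:quant-ph/0506075.

\bibitem{dj} A. Duca and R. Joly, Schr\"odinger equation in moving domains, arXiv:2006.02082.

\bibitem{gt} D. Gilbarg and N. Trudinger, Elliptic partial differential equations of second order, Springer, 1983.

\bibitem{ha} P. H\"ahner, A periodic Faddeev-type solution operator, J. Differential Equations 128 (1996), 300--308.

\bibitem{h1} S. Hojman and F. Asenjo, Dual wavefunctions in two-dimensional quantum mechanics, arXiv:1910.11487.

\bibitem{h2} S. Hojman and F. Asenjo, A new approach to solving the Schr\"odinger equation, arXiv:2007.02182.

\bibitem{la} J. Lampart, A remark on the attainable set of the Schr\"odinger equation, Evol. Equ. Control Theory 10 (2021), 461--469.

\bibitem{ll} A. B. Lauritsen, M. Lewin, and J. Oldenburg, The inverse problem of time-dependent density functional theory on the torus, arXiv:2609.08984.

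\bibitem{le} H. Lewy, An example of a smooth linear partial differential equation without solution, Ann. of Math. 66 (1957), 155--158.

\bibitem{m1} S. Masuda and K. Nakamura, Fast-forward of adiabatic dynamics in quantum mechanics, arXiv:0910.0301.

\bibitem{m2} S. Masuda and K. Nakamura, Fast-forward of quantum adiabatic dynamics in electro-magnetic field, arXiv:1004.4108.

\bibitem{mo} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{pj} A. Patra and C. Jarzynski, Shortcuts to adiabaticity using flow fields, arXiv:1707.01490.

\bibitem{sa} B. Savinson, A. Bryutkin, et al., Quantum measure transport for universal sampling and generative artificial intelligence, arXiv:2611.37522.

\bibitem{su} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\end{thebibliography}

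\end{document}
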